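\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Sn{\mathfrak S_n}
\def\Fl{\mathrm{Fl}}
\def\cH{\mathcal H}
\def\bH{\overline{\mathcal H}}
\def\cB{\mathcal B}
\def\cF{\mathcal F}

\begin{document}
\title[Degrees of generators for Hessenberg varieties]
{Regular semisimple Hessenberg varieties with cohomology rings generated in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda and Sato proved that the cohomology ring of a connected regular semisimple Hessenberg variety $X(h)$ is generated in degree two exactly when $h$ is a double lollipop. We study the least $g(h)$ such that this ring is generated in degrees at most $2g(h)$. We classify the functions $h$ with $g(h)\le 2$, and for every $h$ we bound $g(h)$ from both sides in terms of a width read off from the graph of $h$. For each $d$, the condition $g(h)\le d$ is characterized by finitely many forbidden induced subgraphs. The largest value of $g(h)$ in size $n\ge3$ is exactly $\lfloor n(n-1)/6\rfloor$.
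\end{abstract}

\maketitle

\section{Introduction}

Let $\Fl(n)$ be the variety of complete flags $V_\bullet=(V_1\subset\dots\subset V_n=\C^n)$, where $n\ge2$. Write $[n]=\{1,\dots,n\}$ and $[u,v]=\{u,u+1,\dots,v\}$. By a Hessenberg function we mean a weakly increasing map $h\colon[n]\to[n]$ with $h(j)\ge j$ for all $j$, written as the list of its values. Together with a matrix $S$ having $n$ distinct eigenvalues, it defines the regular semisimple Hessenberg variety
\[
X(h)=\{V_\bullet\in\Fl(n)\mid SV_j\subset V_{h(j)}\text{ for all }j\in[n]\}.
\]
This variety is smooth, and it is connected precisely when $h(j)>j$ for all $j<n$ \cite{DPS}. We then call $h$ \emph{connected}. The largest connected $h$ gives $\Fl(n)$ and the smallest gives the permutohedral variety.

Much of the interest in $H^*(X(h))$ comes from Tymoczko's action of $\Sn$ on it \cite{Ty}. As conjectured by Shareshian and Wachs \cite{SW} and proved by Brosnan--Chow \cite{BC} and Guay-Paquet \cite{GP}, its character is given by a chromatic quasisymmetric function. The character does not describe the multiplication, however. Abe, Horiguchi and Masuda \cite{AHM} found a presentation of the ring for $h=(h(1),n,\dots,n)$. Ayzenberg, Masuda and Sato \cite{AMS} gave generators of $H^2(X(h))$, and Lesnevich \cite{Le} studied the low degrees of analogous rings attached to arbitrary graphs. Using \cite{AMS}, Masuda and Sato \cite[Theorem 1.1]{MS} proved that, for connected $h$, the ring $H^*(X(h))$ is generated in degree $2$ if and only if $h$ is a \emph{double lollipop}
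\[
h=(\underbrace{a+1,\dots,a+1}_{a},a+2,\dots,b,n,\dots,n)\qquad(1\le a<b\le n).
\]
See \cite{HMSZ,CP} for later work on lollipops and double lollipops.

In this paper we consider the same question in every degree. For connected $h$, put
\[
g(h)=\min\{d\ge1\mid H^*(X(h);\Z)\text{ is generated as a ring in degrees}\le 2d\}.
\]
Our answers use the graph $G_h$ on $[n]$ in which $i<j$ are adjacent when $j\le h(i)$. Its maximal cliques are intervals. We call a maximal clique \emph{inner} if it contains neither $1$ nor $n$. The cut vertices of $G_h$ are the $c$ with $1<c<n$ and $h(c-1)=c$. A \emph{block} is an interval $[c,c']$ whose ends are consecutive among $1$, the cut vertices and $n$. Each maximal clique lies in one block. Define the \emph{width} of $h$ by
\[
\omega(h)=\max\bigl\{\min(v-c,\ c'-u)\bigm|[u,v]\text{ is an inner clique lying in the block }[c,c']\bigr\}.
\]
If there is no inner clique, then $G_h$ has at most two maximal cliques. In that case $\omega(h)$ is defined to be the number of their common vertices if there are two, and $1$ if $G_h$ is complete. The double lollipops are exactly the functions of width $1$, so the following main result contains the theorem of Masuda and Sato.

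\begin{theorem}\label{thm:width}
Let $h$ be connected.
\begin{enumerate}
\item We have $\lfloor\omega(h)/2\rfloor\le g(h)\le\omega(h)(\omega(h)+1)$.
\item The equality $g(h)=\omega(h)$ holds if one of the two numbers is at most $2$. It also holds if there is no inner clique, or if all blocks are cliques.
\end{enumerate}
In particular, $H^*(X(h))$ is generated in degrees $2$ and $4$ if and only if $\omega(h)\le2$, and a family of these rings is generated in bounded degree if and only if the widths are bounded.
\end{theorem}

Figure~\ref{fig} shows a graph of width $2$ in which each possible kind of block occurs.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\foreach \i/\x/\y in {1/0/0.5,2/0/-0.5,3/1/0.5,4/1/-0.5,5/2/0,6/3/0.5,7/3/-0.5,8/4/0,9/5/0,10/5.6/0.7,11/6.2/0,12/7/0.6,13/7/-0.6,14/7.8/0}
{\coordinate (v\i) at (\x,\y); \fill (v\i) circle (2pt);}
\foreach \i/\j in {1/2,1/3,1/4,2/3,2/4,3/4,3/5,4/5,5/6,5/7,6/7,6/8,7/8,8/9,9/10,9/11,10/11,11/12,11/13,11/14,12/13,12/14,13/14}
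{\draw (v\i)--(v\j);}
\end{tikzpicture}
\caption{The graph of $h=(4,4,5,5,7,8,8,9,11,11,14,14,14,14)$}
\label{fig}
\end{figure}

In terms of $n$ alone we obtain the optimal bound.

\begin{theorem}\label{thm:max}
For $n\ge3$, the maximum of $g(h)$ over all connected $h$ on $[n]$ is $\lfloor n(n-1)/6\rfloor$. Moreover, $H^*(X(h))$ is generated in degrees at most $2\lfloor n(n-1)/6\rfloor$ even as a module over $H^*(\Fl(n))$.
\end{theorem}

Finally, generation in a given range of degrees can be tested on subgraphs of bounded size.

\begin{theorem}\label{thm:finite}
For each $d\ge1$ there is a finite set $\cF_d$ of Hessenberg functions such that a connected $h$ satisfies $g(h)\le d$ if and only if $G_h$ has no induced subgraph isomorphic to $G_{h'}$ with $h'\in\cF_d$. One can take
\begin{align*}
\cF_1&=\{(3,4,4,4),\ (2,4,4,5,5)\},\\
\cF_2&=\{(4,5,5,5,5),\ (3,4,5,5,5)\}\cup\{(i,5,5,j,6,6)\mid i\in\{2,3\},\ j\in\{5,6\}\}.
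\end{align*}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Neither order of growth in Theorem~\ref{thm:width}(1) can be improved. This follows from Theorem~\ref{thm:width}(2) for the lower bound, and from Theorem~\ref{thm:max} and $\omega(h)<n$ for the upper bound.
\item We do not obtain a formula for $g(h)$ valid for all $h$, and our proof of Theorem~\ref{thm:finite} does not produce the list $\cF_d$ when $d\ge3$.
\item All statements and proofs remain valid with $\Q$ in place of $\Z$.
\end{enumerate}
\end{remark}

Section~\ref{sec:GKM} recalls the GKM description of the equivariant cohomology and constructs classes from those of induced subgraphs. Section~\ref{sec:nec} gives necessary conditions for generation in low degrees, using iterated differences that vanish on products. Section~\ref{sec:suf} gives sufficient conditions: we reduce the problem to a single block and estimate the degrees of a set of generators. The three theorems are deduced in Section~\ref{sec:proofs}.

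\section{Regular semisimple Hessenberg varieties}\label{sec:GKM}

Take $S$ diagonal, so that the diagonal torus $T$ acts on $X(h)$. We write $(i,j)$ for a transposition.

\begin{theorem}[\cite{DPS,Ty}; see {\cite[Section 2.2]{AHM}} for integer coefficients]\label{thm:GKM}
The ring $H_T^*(X(h))$ consists of the maps $f\colon\Sn\to\Z[t_1,\dots,t_n]$ such that $t_{w(i)}-t_{w(j)}$ divides $f(w)-f(w(i,j))$ for all $w$ and all edges $\{i,j\}$ of $G_h$. Moreover $H^*(X(h))=H^*_T(X(h))/(t_1,\dots,t_n)$.
\end{theorem}

It is convenient to rename $t_{w(i)}$ as $x_i$ in the value $f(w)$, as one does for the twin manifolds of \cite{AB}. We also allow other index sets. Let $G$ be the graph of a Hessenberg function $h$, possibly disconnected, on a finite totally ordered set $V$. Let $L$ be a set of $|V|$ \emph{labels} and let $R=\Z[x_i\mid i\in V]$. Define $\cH(G)$ to be the ring of $R$-valued functions $f$ on the bijections $w\colon V\to L$ such that
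\begin{equation}\label{eq:GKM}
f(w)\equiv f(w(i,j))\pmod{x_i-x_j}\qquad\text{for every edge }\{i,j\}.
\end{equation}
Then $H_T^*(X(h))\cong\cH(G_h)$. The constant functions $x_i$ are the tautological Chern classes, and $t_k$ becomes the function $t_k(w)=x_{w^{-1}(k)}$.

\emph{From now on, degree means polynomial degree}, which is half of the cohomological degree. Since the $t_k$ have degree one, $g(h)$ is the least $d\ge1$ such that $\cH(G_h)$ is generated in degrees $\le d$. We also write it as $g(G_h)$. It depends only on the abstract graph, so we may reverse the order of the vertices. Reversal preserves $\omega(h)$ as well.

For $J\subset V$, the induced subgraph $G_J$ is again the graph of a Hessenberg function. We call $J$ connected if $G_J$ is. Two facts follow at once from \eqref{eq:GKM}.

\begin{enumerate}
\item[(A)] Let $U\subset V$ be connected, and suppose that $f$ satisfies \eqref{eq:GKM} for the edges in $U$. After all $x_i$ with $i\in U$ are identified, we have $f(w\sigma)=f(w)$ for every $\sigma\in\mathfrak S_U$.
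\item[(B)] Let $V=U_0\sqcup\dots\sqcup U_r$, and let $e$ be the product of $x_i-x_j$ over the edges joining different parts. Suppose that $f$ is defined on one coset of $\prod_a\mathfrak S_{U_a}$ and satisfies \eqref{eq:GKM} for the edges within the parts. Then $ef$, extended by zero, lies in $\cH(G)$.
\end{enumerate}

For $K\subset L$, let $\cH_K(G)$ be the subring of functions that depend only on the injection $p=w^{-1}|_K\colon K\to V$. We write their values as $f(p)$. For $p,q\colon K\to V$, the notation $p\le q$ means that $p(k)\le q(k)$ for all $k$. For subsets $I,J\subset V$ of equal size, $I\le J$ means that the $a$-th smallest element of $I$ is at most that of $J$ for each $a$. Put
\[
P_j(z)=\prod_{j<i\le h(j)}(z-x_i),\qquad
e_J=\prod_{\substack{j\in J,\ i\notin J\\ j<i\le h(j)}}(x_j-x_i).
\]
A \emph{matching} of $J$ in $G$ is an injection $\mu\colon J\to V$ with $\mu(j)>h(j)$ for all $j\in J$. We call $J$ \emph{matchable} if it has a matching.

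\begin{definition}
Let $|K|=|J|$ and let $F\in\cH(G_J)$, with label set $K$. Take indeterminates $z_k$ $(k\in K)$. For a bijection $q\colon K\to J$ and an injection $p\colon K\to V$, put
\[
\theta_q=\left[\frac{F(q)}{\prod_{i,j\in J,\ i<j\le h(i)}(x_i-x_j)}\right]_{x_{q(k)}\mapsto z_k}\ \prod_{k\in K}P_{q(k)}(z_k),
\qquad
\Phi_J(F)(p)=\sum_{q\ge p}\theta_q\Big|_{z_k=x_{p(k)}}.
\]
In particular $\Phi_\emptyset(1)=1$.
\end{definition}

The formula is modeled on the localization formula for an integral over the Hessenberg variety of $G_J$. For $J=\{j\}$, $K=\{k\}$ and $F=1$ it gives the class
\[
y_{j,k}(p)=\begin{cases}P_j(x_{p(k)})&(p(k)\le j)\\0&(p(k)>j)\end{cases}
\]
of \cite[Lemma 10.2]{AHHM}. When $J$ is an initial segment and $F=1$, it gives a class supported on one coset, like those in \cite{HPT}.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item We have $\Phi_J(F)\in\cH_K(G)$, and $\Phi_J$ raises degrees by $\deg e_J$.
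\item If $\Phi_J(F)(p)\ne0$, then $p\le q$ for some $q$ with $F(q)\ne0$, and hence $p(K)\le J$. If $p(K)=J$, then $\Phi_J(F)(p)=e_JF(p)$.
\item If $J$ is not matchable, then $\Phi_J(F)\in\sum_{K'\subsetneq K}\Z[t]\,\cH_{K'}(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) and the statement on degrees are clear, because $q\ge p$ and $p(K)=J$ force $q=p$.

The denominator of $\theta_q$ is the product of the differences $z_k-z_l$ for which $q(k)$ and $q(l)$ are adjacent. For such $k,l$, put $q'=q\circ(k,l)$. By \eqref{eq:GKM} for $F$, the numerators of $\theta_q$ and $\theta_{q'}$ agree modulo $z_k-z_l$. So do the other factors of the denominators, while the factor $z_k-z_l$ changes sign. Therefore
\begin{equation}\label{eq:nopole}
\theta_q+\theta_{q'}\text{ has no pole along }z_k=z_l.
\end{equation}
For $K'\subset K$ and an injection $p\colon K'\to V$, let $\Phi^{K'}(p)$ be the sum of the $\theta_q$ with $q|_{K'}\ge p$, in which we substitute $z_k=x_{p(k)}$ for $k\in K'$ only. After this substitution the $z_k$ are still distinct variables.

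\emph{Step 1: $\Phi^{K'}(p)$ is a polynomial.} Consider the poles along $z_k=z_l$. By \eqref{eq:nopole}, we need only look at a term $\theta_q$ with $q(k),q(l)$ adjacent whose partner $\theta_{q'}$ is missing from the sum. Exchanging the names $k,l$ if necessary, we then have $l\in K'$ and $q(k)<p(l)\le q(l)\le h(q(k))$. Thus $P_{q(k)}(z_k)$ contains the factor $z_k-x_{p(l)}=z_k-z_l$, which cancels the pole.

\emph{Step 2: $\Phi^{K'}$ satisfies \eqref{eq:GKM}.} Let $i<i'$ be adjacent and let $p'=(i,i')\circ p$. Let $\Psi$ be the sum of the $\theta_q$ with $q(k)\ge\min(p(k),p'(k))$ for all $k\in K'$. Since $P_j(x_{i'})=0$ for $i\le j<i'$, the substitutions $z_k=x_{p(k)}$ and $z_k=x_{p'(k)}$ turn $\Psi$ into $\Phi^{K'}(p)$ and $\Phi^{K'}(p')$ respectively. They agree modulo $x_i-x_{i'}$. A difference $z_k-z_l$ becomes divisible by $x_i-x_{i'}$ only when $\{p(k),p(l)\}=\{i,i'\}$. In that case the range of summation in $\Psi$ is stable under $q\mapsto q\circ(k,l)$, so $\Psi$ has no pole along $z_k=z_l$ by \eqref{eq:nopole}. Hence $\Phi^{K'}(p)\equiv\Phi^{K'}(p')$ modulo $x_i-x_{i'}$.

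Thus $\Phi^{K'}$ is a polynomial in the $z_k$ $(k\notin K')$ with coefficients in $\cH_{K'}(G)$. The case $K'=K$ is (1).

\emph{Step 3.} Substitute $t_k$ for the remaining $z_k$. By inclusion--exclusion, for each injection $p\colon K\to V$ we have
\[
\sum_{K'\subset K}(-1)^{|K'|}\Phi^{K'}(p|_{K'})=\sum_{q(k)<p(k)\text{ for all }k}\theta_q\Big|_{z_k=x_{p(k)}}.
\]
A term on the right is nonzero only if $p(k)>h(q(k))$ for all $k$, that is, only if $p\circ q^{-1}$ is a matching of $J$. This proves (3).
\end{proof}

Given a total order $\prec$ on $L$, an \emph{ascent} of $w$ is an edge $\{i<j\}$ with $w(i)\prec w(j)$. The existence of the following flow-up classes is well known (see e.g.\ \cite{CHL}).

\begin{corollary}\label{cor:flow}
For each $w$ there is $\sigma_w\in\cH(G)$ such that $\sigma_w(w)$ is the product of $x_i-x_j$ over the ascents of $w$, and such that $\sigma_w(w')\ne0$ implies $w'^{-1}(K)\le w^{-1}(K)$ for every initial segment $K$ of $L$. In particular, if $\sigma_w(w')\neq0$ and $i$ is the first vertex at which $w'$ and $w$ differ, then $w'(i)\prec w(i)$.
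\end{corollary}

\begin{proof}
Let $J$ consist of all vertices except the one with the largest label under $w$, and put $\sigma_w=\Phi_J(\sigma_{w|_J})$ inductively. Lemma~\ref{lem:Phi}(2) gives the two properties. For the last statement, take $K=\{k\mid k\preceq w(i)\}$.
\end{proof}

\section{Necessity}\label{sec:nec}

This section contains the lower bounds for $g(h)$. We write $G=G_h$ with $h$ connected, and $\Delta_{ij}f(w)=f(w)-f(w(i,j))$. The operators $\Delta_{ij}$ for disjoint pairs commute.

\subsection{Induced subgraphs}
Masuda and Sato \cite[Section 3.1]{MS} showed, over $\Q$, that generation by $H^2$ is preserved when the first or the last vertex is deleted. In fact any vertex may be deleted, although the restriction map need not be surjective.

\begin{lemma}\label{lem:induced}
If $W\subset[n]$ is connected and $|W|\ge2$, then $g(G_W)\le g(G)$.
\end{lemma}

\begin{proof}
It suffices to show, for a possibly disconnected $G$ and $W=V\setminus\{v\}$, that if $\cH(G)$ is generated by its elements of degrees $0,\dots,d$, then so is $\cH(G_W)$. Let $\mathcal A\subset\cH(G_W)$ be the graded subring generated by the elements of these degrees. Fixing the label of $v$ and putting $x_v=1$ defines a ring homomorphism $r\colon\cH(G)\to\cH(G_W)$. It does not increase degrees, so its image lies in $\mathcal A$.

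Let $f\in\cH(G_W)$ be homogeneous. By (B), the image of $r$ contains $f\prod_i(1-x_i)$, where $i$ runs over the neighbors of $v$. The lowest homogeneous component of this element is $f$. Hence $f\in\mathcal A$.
\end{proof}

\subsection{Connected sets of corners}

\begin{proposition}\label{prop:corner}
Let $J\subset[n-1]$ be nonempty and connected. Suppose that $h(j)<h(j+1)$ and $h(j)+1\notin J$ for all $j\in J$. Then $\Phi_J(1)$ is not a sum of products of two elements of positive degree. Hence $g(h)\ge\deg e_J$.
\end{proposition}

\begin{proof}
Put $j^+=h(j)+1$. The pairs $\{j,j^+\}$ for $j\in J$ are disjoint, and $j^+$ is strictly increasing in $j\in J$. Throughout the proof we substitute $x_{j^+}=x_j$ for all $j\in J$. For $I\subset J$, put $\Delta_I=\prod_{j\in I}\Delta_{jj^+}$.

Every $s$ with $j<s<j^+$ is adjacent to both $j$ and $j^+$. By (A), the values of $\Delta_{jj^+}f$ are divisible by $x_j-x_s$ for all $f\in\cH(G)$. For fixed $j$ these linear forms remain nonzero and pairwise nonproportional, because no pair is nested in another. So $P_j(x_j)$ divides $\Delta_{jj^+}f$. For $j<j'$ in $J$, the only possible common factor of $P_j(x_j)$ and $P_{j'}(x_{j'})$ is $x_j-x_{j'}$, and it is a common factor exactly when $j'\le h(j)$. The least common multiple of the $P_j(x_j)$ for $j\in I$ is therefore $e_I$, and
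\begin{equation}\label{eq:div}
e_I\text{ divides }\Delta_If.
\end{equation}

Let $f_1,f_2$ be homogeneous of positive degrees with sum $\deg e_J$. The Leibniz rule for differences gives
\[
\Delta_J(f_1f_2)(w)=\sum_{I\subset J}\Delta_If_1(w)\cdot\Delta_{J\setminus I}f_2\Bigl(w\prod_{j\in I}(j,j^+)\Bigr).
\]
The terms with $I=\emptyset$ or $I=J$ vanish by \eqref{eq:div}. The other terms vanish by \eqref{eq:div} too, since $\deg e_I+\deg e_{J\setminus I}-\deg e_J$ is the number of edges between $I$ and $J\setminus I$, which is positive. On the other hand, if $w(J)=K$, then $\Delta_J\Phi_J(1)(w)=e_J\ne0$ by Lemma~\ref{lem:Phi}(2).
\end{proof}

\begin{example}\label{ex:stair}
Let $n\ge3$, $m=\lfloor n/3\rfloor$ and $h(j)=\min(j+n-m-1,\,n)$. The set $J=[m]$ satisfies the hypotheses, and
\begin{equation}\label{eq:sixth}
\deg e_J=m(n-m)-\binom{m+1}2=\frac{n(n-1)-(n-3m)(n-3m-1)}6.
\end{equation}
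Hence $g(h)\ge\lfloor n(n-1)/6\rfloor$. Similarly, $J=\{1,2\}$ shows that $g((3,4,5,5,5))\ge3$.
\end{example}

\subsection{Inner cliques}
We use one case of \cite[Proposition 4.4]{AMS}. For $h_0=(2,4,4,5,5)$, the degree one part of $\cH(G_{h_0})$ is spanned by the $x_i$, $t_k$, $y_{3,k}$ and the classes $\tau_A$ with $|A|\in\{1,4\}$. Here $\tau_A(w)$ is $x_{|A|}-x_{|A|+1}$ if $w([1,|A|])=A$, and is $0$ otherwise. Each of these functions depends on the position of at most one label, so $\Delta_{24}\Delta_{15}$ annihilates it.

\begin{lemma}\label{lem:bull}
Let $[u,v]$ be a clique with $u<v$, let $u'<u$ be adjacent to $u$, and let $v'>v$ be adjacent to $v$. Suppose that $f\colon\Sn\to R$ is homogeneous of degree less than $v-u$ and satisfies \eqref{eq:GKM} for the edges in $[u,v]\cup\{u',v'\}$. After the substitution $x_{u'}=x_u=0$, $x_v=x_{v'}=z$, all values of $\Delta_{uv}\Delta_{u'v'}f$ are divisible by $z^2$.
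\end{lemma}

\begin{proof}
They are divisible by $z$ by (A). Let $u<s<v$ and $U=\{u',u,s,v,v'\}$. The graph $G_U$ contains $G_{h_0}$. On a coset of $\mathfrak S_U$, the part of $f$ that is linear in the $x_i$ $(i\in U)$ is therefore a combination of degree one elements of $\cH(G_{h_0})$, with polynomials in the other variables as coefficients. This part is annihilated by $\Delta_{uv}\Delta_{u'v'}$. So the coefficient of $z$ in $\Delta_{uv}\Delta_{u'v'}f(w)$ vanishes at $x_s=0$. This coefficient is thus divisible by $\prod_{u<s<v}x_s$. As its degree is less than $v-u-1$, it is zero.
\end{proof}

\begin{proposition}\label{prop:inner}
Let $[u,v]$ be an inner clique in the block $[c,c']$, and put $\rho=\min(u-c,\,c'-v)$. Then
\[
g(h)\ge v-u\qquad\text{and}\qquad g(h)\ge v-u-1+\lfloor\rho/2\rfloor.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a derivation.} Consider a partition $V=U_0\sqcup U_1\sqcup U_2$ in which
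\[
U_1=\{u=u_1>\dots>u_m\},\qquad U_2=\{v=v_1<\dots<v_m\}
\]
are connected. Since $[u,v]$ is a maximal clique, $\{u,v\}$ is the only edge between $U_1$ and $U_2$. Let $\bar f$ be obtained from $f\in\cH(G)$ by putting $x_i=0$ on $U_1$ and $x_i=z$ on $U_2$. In Step 3 we also put $x_i=\zeta$ on $U_0$, where $\zeta$ is a new variable; the present step applies in either case. Fix $w$, let $\varepsilon(f)=\bar f(w)|_{z=0}$, and let $D(f)$ be the coefficient of $z$ in
\begin{equation}\label{eq:D}
\Delta_{u_1v_1}\cdots\Delta_{u_mv_m}\bar f(w).
\end{equation}
By (A), all values of $\bar f$ occurring here are congruent to $\varepsilon(f)$ modulo $z$. Therefore
\[
D(f_1f_2)=D(f_1)\varepsilon(f_2)+\varepsilon(f_1)D(f_2).
\]
Moreover $D\ne0$. Indeed, apply (B) to the constant $1$ on the coset of $w$. For the resulting class, \eqref{eq:D} equals $\bar e$, which is divisible by $z$ exactly once. Consequently, if $D$ vanishes in all degrees less than $d$, then $g(G)\ge d$.

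\emph{Step 2.} Take $U_1=\{u,u-1\}$ and $U_2=\{v,v+1\}$. By Lemma~\ref{lem:bull}, $D$ vanishes in degrees less than $v-u$. This proves the first inequality.

\emph{Step 3.} For the second inequality we may assume $\rho\ge2$. Put $m=\lfloor\rho/2\rfloor+1$. By Lemma~\ref{lem:induced} we may replace $G$ by the subgraph induced on $V=[u-2m+2,\,v+2m-2]$. This interval lies in one block, so $j$ and $j+2$ are adjacent whenever both are in $V$. In particular $v-u\ge2$. Take $u_i=u-2i+2$ and $v_i=v+2i-2$. Then $U_0$, $U_1$ and $U_2$ are all connected. By (A), $\bar f(w')$ depends only on the coloring of the labels in which $w'(U_a)$ has color $a$.

Put $k_i=w(u_i)$ and $l_i=w(v_i)$, and choose distinct labels $o_3,\dots,o_m$ in $w(U_0)$. The $i$-th difference in \eqref{eq:D} exchanges the colors of $k_i$ and $l_i$. For $i\ge3$, we carry out this exchange by changing the colors of $(k_i,l_i,o_i)$ in three steps:
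\[
(1,2,0)\to(0,2,1)\to(2,0,1)\to(2,1,0).
\]
By telescoping, \eqref{eq:D} becomes a sum of $3^{m-2}$ iterated differences, each taken over $m$ disjoint pairs of labels. In each of them the first two pairs are $(k_1,l_1)$ and $(k_2,l_2)$, and every other pair has colors $\{0,1\}$ or $\{0,2\}$.

Fix one summand. We may represent its initial coloring by a bijection that places the first two pairs at $(u_1,v_1)$ and $(u_2,v_2)$, and the $i$-th pair, for $i\ge3$, on the edge $\{u_i,u_i+1\}$ or $\{v_i-1,v_i\}$ according to its colors. These $m-2$ edges are disjoint from each other and from $[u_2,v_2]$. Applying their difference operators to $f$ therefore gives the product of their $m-2$ linear forms with a polynomial-valued function $f'$, and $f'$ satisfies \eqref{eq:GKM} for the edges in $[u_2,v_2]$. If $\deg f<v-u+m-2$, then Lemma~\ref{lem:bull} applies to $f'$, and the summand is divisible by $z^2$. Hence $D(f)=0$, and $g(h)\ge v-u+m-2$.
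\end{proof}

\section{Sufficiency}\label{sec:suf}

We turn to upper bounds. Several proofs below shrink the support of a function by subtracting known classes, a method used in \cite{FIM,AHM,AMS}.

\subsection{Reduction to one block}
Let $c$ be a cut vertex of a connected $G=G_h$. Let $G'$ be obtained from $G$ by adding all edges in $[c,n]$, and $G''$ by adding all edges in $[1,c]$. Then $\cH(G')$ and $\cH(G'')$ are subrings of $\cH(G)$.

Let $\bH(G)$ be the ring of functions with values in $\bar R=R/(x_i-x_c\mid i<c)$ that satisfy \eqref{eq:GKM}. For the edges in $[1,c]$ this condition just says that $f$ is invariant under $\mathfrak S_{[1,c]}$. So $\bH(G)$ does not depend on which connected graph is placed on $[1,c]$.

\begin{proposition}\label{prop:cut}
We have $g(G)=\max(g(G'),g(G''))$. Moreover, $g(G'')$ is the least $d\ge1$ such that $\bH(G)$ is generated in degrees $\le d$.
\end{proposition}

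\begin{proof}
\emph{Step 1: a basis of $\cH(G)$.} Order $\Sn$ totally, first by
\[
\nu(w)=\sum_{i<c}w(i)-\sum_{i>c}w(i)
\]
and then lexicographically. If $i<j$ and $w(i)<w(j)$, then $w(i,j)>w$. Given $w$, put
\[
A=\{w(i)\mid i<c,\ w(i)<w(c)\},\qquad A^*=\{w(i)\mid i>c,\ w(i)>w(c)\}.
\]
Define two orders on the labels by the following lists, in which each set is written increasingly:
\begin{align*}
\prec'\ &:\quad A,\quad w(n),w(n-1),\dots,w(c),\quad w([1,c-1])\setminus A;\\
\prec''&:\quad w([c+1,n])\setminus A^*,\quad w(c),w(c-1),\dots,w(1),\quad A^*.
\end{align*}
Let $\sigma'_w\in\cH(G')$ and $\sigma''_w\in\cH(G'')$ be the classes of Corollary~\ref{cor:flow} for $\prec'$ and $\prec''$. The $\prec'$-ascents of $w$ in $G'$ are its usual ascents in $G_{[1,c]}$, and its $\prec''$-ascents in $G''$ are its usual ascents in $G_{[c,n]}$. Hence $(\sigma'_w\sigma''_w)(w)$ is the product of $x_i-x_j$ over all usual ascents of $w$ in $G$.

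Suppose that $(\sigma'_w\sigma''_w)(w')\ne0$. By Corollary~\ref{cor:flow}, $A\subset w'([1,c-1])$ and $A^*\subset w'([c+1,n])$. Among the other labels, $w$ places the largest ones to the left of $c$ and the smallest ones to the right. So $\nu(w')\le\nu(w)$, with equality only if $w'$ and $w$ use the same set of labels on each side of $c$. In that case $w'$ is lexicographically at most $w$ by Corollary~\ref{cor:flow}, because $\prec'$ is the usual order on $w([1,c])$ and $\prec''$ is the usual order on $w([c,n])$. Thus $w'\le w$.

If $w$ is the largest element in the support of $f\in\cH(G)$, then \eqref{eq:GKM} shows that $f(w)$ is divisible by $x_i-x_j$ for each ascent of $w$. We can therefore cancel $f(w)$ by subtracting a multiple of $\sigma'_w\sigma''_w$. It follows that these products form an $R$-basis of $\cH(G)$, whence $g(G)\le\max(g(G'),g(G''))$.

\emph{Step 2: the map $\cH(G'')\to\bH(G)$.} Put $y_k=y_{c-1,k}\in\cH(G'')$. This function equals $t_k-x_c$ if the label $k$ is to the left of $c$, and $0$ otherwise. The ideal $\mathfrak a$ of $\cH(G'')$ generated by the $y_k$ and the $x_i-x_c$ $(i<c)$ maps to zero. Define
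\[
\eta_w=\prod_{k\in A}y_k\prod_{i<j<c,\ w(i)<w(j)}(x_i-x_c-y_{w(j)}).
\]
It vanishes at $w'$ unless $A\subset w'([1,c-1])$. If $w'([1,c-1])=w([1,c-1])$, then the factors of the second product agree at $w'$ with $x_i-t_{w(j)}$. One of them vanishes if $w'$ and $w$ first differ at $i<c$ and $w'(i)>w(i)$. Finally, $\eta_w(w)$ is the product of $x_i-x_j$ over the ascents in the clique $[1,c]$. So the argument of Step 1 shows that the $\eta_w\sigma''_w$ form an $R$-basis of $\cH(G'')$.

We have $\eta_w=1$ if $w$ is decreasing on $[1,c]$, and $\eta_w\in\mathfrak a$ otherwise. The largest element in the support of a nonzero element of $\bH(G)$ is decreasing on $[1,c]$. Hence, by the same subtraction argument, the images of the $\sigma''_w$ with $w$ decreasing on $[1,c]$ form an $\bar R$-basis of $\bH(G)$. Therefore $\bH(G)\cong\cH(G'')/\mathfrak a$. Since $\mathfrak a$ is generated in degree one, this proves the second assertion.

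The surjection $\cH(G'')\to\bH(G)$ factors through $\cH(G)$, so $g(G'')\le g(G)$. Reversing the order gives $g(G')\le g(G)$.
\end{proof}

For a block $B=[c,c']$, let $h_B$ be the Hessenberg function whose graph is obtained from $G_h$ by adding all edges in $[1,c]$ and in $[c',n]$. Applying Proposition~\ref{prop:cut} at the cut vertices from left to right, we obtain the following.

\begin{corollary}\label{cor:block}
We have $g(h)=\max_Bg(h_B)$, where $B$ runs over the blocks.
\end{corollary}

\subsection{Generators}
In this subsection $G$ may be disconnected. A \emph{tail} of $G$ is an initial segment $Y\subset V$, possibly empty, such that each vertex of $Y$ except the last has its successor as its only larger neighbor. Fix a tail. Define $\bar R$, $\bH(G)$ and $\bH_K(G)$ by identifying the variables $x_i$ for $i\in Y$. This is the ring of the previous subsection when $Y=[1,c]$, and $\bH(G)=\cH(G)$ when $Y=\emptyset$. The forms $x_i-x_j$ of the edges not contained in $Y$ remain pairwise nonassociate primes in $\bar R$. We use the same symbol for an element of $\cH(G)$ and its image in $\bH(G)$.

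Call $J\subset V$ \emph{admissible} if $J\cap Y$ is a final segment of $Y$, possibly empty. We then give $G_J$ the tail $J\cap Y$. Define $\cB(G)$ recursively: it consists of $1$ and all $\Phi_J(F)$, where $J$ is nonempty, admissible and matchable, the label set $K$ is any subset of $L$ of size $|J|$, and $F\in\cB(G_J)$. The recursion ends because a matchable set does not contain the last vertex.

\begin{proposition}\label{prop:gen}
\begin{enumerate}
\item The set $\cB(G)$ generates $\bH(G)$ as a $\Z[x,t]$-module.
\item If $|K|<|V|$, then each $f\in\bH_K(G)$ is a $\Z[x,t]$-combination of elements $\Phi_J(F)$ such that $J$ is admissible, $F\in\cB(G_J)$, and $J\le p(K)$ for some $p$ with $f(p)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial.

For (2), let $J$ be maximal among the sets $p(K)$ with $f(p)\ne0$. Suppose that $p(K)=J$ and that $\{j<i\}$ is an edge with $j\in J$ and $i\notin J$. Then $f((j,i)\circ p)=0$, so $x_j-x_i$ divides $f(p)$. Such an edge cannot lie in $Y$, since $f(p)\neq0$ for some such $p$. Hence $J$ is admissible, and $f(p)=e_JF(p)$ for some function $F$ on $\{p\mid p(K)=J\}$. This $F$ satisfies \eqref{eq:GKM} for $G_J$, so it is a polynomial in the remaining variables with coefficients in $\bH(G_J)$. By (1) for $G_J$, we can write $F=\sum_ar_aF_a$ with $F_a\in\cB(G_J)$, where the $r_a$ are polynomials in the $x_i$ and the $t_k$ $(k\in K)$. By Lemma~\ref{lem:Phi}(2), subtracting $\sum_ar_a\Phi_J(F_a)$ makes $f$ vanish where $p(K)=J$, and changes it only where $p(K)\le J$. Repeating this proves (2).

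Next, $\bH_K(G)$ lies in the module generated by $\cB(G)$ whenever $|K|<|V|$. This follows from (2) by induction on $|K|$, with Lemma~\ref{lem:Phi}(3) applied to the sets $J$ that are not matchable. Since $\bH_K(G)=\bH(G)$ for $|K|=|V|-1$, we obtain (1).
\end{proof}

Every element of $\cB(G)$ arises from a chain $V=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_r=\emptyset$ in which $J_i$ is admissible and matchable in $G_{J_{i-1}}$. Its degree is
\begin{equation}\label{eq:degree}
d_1+\dots+d_r,\qquad d_i=\#\{\text{edges }\{j<v\}\mid j\in J_i,\ v\in J_{i-1}\setminus J_i\}.
\end{equation}

\begin{proposition}\label{prop:sixth}
If $|V|=n$, then every element of $\cB(G)$ has degree at most $n(n-1)/6$.
\end{proposition}

\begin{proof}
Put $n_i=|J_{i-1}\setminus J_i|$ and $n_{r+1}=0$. We claim that
\begin{equation}\label{eq:di}
d_i\le s_in_i-\binom{s_i+1}2\quad\text{for some integer }s_i\text{ with }0\le s_i\le\min(n_i,n_{i+1}).
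\end{equation}
For $i=r$ take $s_r=0$. For $i<r$, replacing $G$ by $G_{J_{i-1}}$ allows us to assume $i=1$.

We use the exchange argument familiar from the Mendelsohn--Dulmage theorem. Let $\mu'\colon J_2\to J_1$ be a matching, and choose a matching $\mu\colon J_1\to V$ that agrees with $\mu'$ at as many points as possible. If some $\mu'(j)$ were outside $\mu(J_1)$, we could redefine $\mu(j)$ to be $\mu'(j)$. So $\mu(J_1)\supset\mu'(J_2)$. The set $E=\mu(J_1)\setminus J_1$ therefore has size $s_1\le|J_1|-|J_2|=n_2$, and clearly $s_1\le n_1$.

Fix $v\notin J_1$. To each $j\in J_1$ with $j<v\le h(j)$, assign the first of $\mu(j),\mu^2(j),\dots$ that lies outside $J_1$. It belongs to $E$ and exceeds $v$. This assignment is injective. Indeed, if two vertices $j$ gave the same element, one would be an iterate of the other because $\mu$ is injective, whereas all proper iterates exceed $v$. Hence $d_1$ is at most the number of pairs $v<v'$ in $V\setminus J_1$ with $v'\in E$. This number is at most $(n_1-1)+\dots+(n_1-s_1)$, proving \eqref{eq:di}.

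Let $m=\max_is_i$, and let $k\le r$ be the last index with $n_k\ge m$. Then
\[
s_in_i\le mn_i\quad(i<k),\qquad s_kn_k\le m(n_k-m)+mn_{k+1},\qquad s_in_i\le mn_{i+1}\quad(i>k).
\]
Adding these inequalities and using \eqref{eq:di}, we get $\sum_id_i\le m(n-m)-\binom{m+1}2$. The second equality in \eqref{eq:sixth} holds for every $m$, and a product of two consecutive integers is nonnegative. The proposition follows.
\end{proof}

\subsection{Bounds for a block}
Let $h$ be connected again.

\begin{proposition}\label{prop:upper}
Let $B=[c,c']$ be a block.
\begin{enumerate}
\item Let $N_B$ be the number of edges $\{i<j\}$ with $c\le i<c'$ and $h(i)<n$. Then $g(h_B)\le\max(1,N_B)$.
\item Suppose that $1<c<c'<n$ and that all pairs in $B$, except possibly $\{c,c'\}$, are edges. Then $g(h_B)\le h(c)-c$.
\item If $h$ has no inner clique, then $g(h)=\omega(h)$.
\end{enumerate}
\end{proposition}

The generators in the proof of (3) go back to \cite{AHM}.

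\begin{proof}
If $c>1$, let $G$ be the graph of $h_B$ with the clique $[1,c]$ replaced by a path, and let $Y=[1,c]$. If $c=1$, let $G=G_{h_B}$ and $Y=\emptyset$. By Proposition~\ref{prop:cut}, to bound $g(h_B)$ it suffices to bound the degrees of ring generators of $\bH(G)$.

(1) The edges counted in \eqref{eq:degree} are distinct, and none of them lies in $Y$ by admissibility. The smaller end $j$ of each lies in the matchable set $J_1$, so $h_B(j)<n$. Thus all elements of $\cB(G)$ have degree at most $N_B$, and Proposition~\ref{prop:gen}(1) applies.

For (2) and (3) we use factorial Schur polynomials. Given an interval $U$, a subset $I\subset U$ and a set $M$ of $|I|$ labels, put
\[
s_I(z_M)=\sum_{q\colon M\xrightarrow{\sim}I}\frac{\prod_{k\in M}\prod_{i\in U,\ i>q(k)}(z_k-x_i)}{\prod_{q(k)<q(l)}(z_k-z_l)}.
\]
This is an alternating polynomial divided by the Vandermonde determinant, so it is a symmetric polynomial in the $z_k$ over $R$. If $z_k=x_{p(k)}$ for an injection $p\colon M\to U$, then only the terms with $q\ge p$ survive. If $I$ is a final segment of $U$, then $s_I$ has degree zero, and evaluation at $p(M)=I$ gives $s_I=1$.

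(2) Every matchable set lies in $[1,c'-1]$. Let $J\subset[1,c'-1]$ be admissible. A matchable set in $G_J$ misses the clique $J\cap[c,c'-1]$, so it is empty if it is also admissible. Thus $\cB(G_J)=\{1\}$. It remains to show that $\Phi_J(1)$ lies in the subring of $\bH(G)$ generated in degrees $\le h(c)-c$.

Put $U=[c+1,c'-1]$ and use induction on $\beta=|J\cap U|$. Let $J^+$ be obtained from $J$ by replacing $J\cap U$ with the last $\beta$ elements of $U$. The degree of $\Phi_{J^+}(1)$ is $(h(c)-c-\beta)+\beta$ if $c\in J$, and $\beta$ otherwise. In both cases it is at most $h(c)-c$. This settles the case $\beta=0$.

Both $\Phi_J(1)$ and $\Phi_{J^+}(1)$ vanish at $p$ unless $p(K)\subset[1,c'-1]$ and $M=p^{-1}(U)$ has at most $\beta$ elements. Suppose that $|M|=\beta$. Then every $q\colon K\to J$ with $q\ge p$ maps $M$ onto $J\cap U$. Since $h$ is constant on $U$, and $c$ is adjacent to all of $U$, the sum defining $\Phi_J(1)(p)$ is $s_{J\cap U}(t_M)$ times a factor that is the same for $J$ and $J^+$. Hence
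\[
\Phi_J(1)(p)=s_{J\cap U}(t_M)\,\Phi_{J^+}(1)(p),
\]
where the $t_k$ are evaluated at $p$. In $\bar R[[\lambda]]$ we have, at such $p$,
\[
\prod_{k\in M}(1+\lambda t_k)=(1+\lambda x_c)^{\beta-|K|}\prod_{k\in K}(1+\lambda t_k).
\]
So $s_{J\cap U}(t_M)$ is the value at $p$ of a polynomial $\tilde s$ in the $x_i$ and the $t_k$ $(k\in K)$ that is independent of $p$. The element $\Phi_J(1)-\tilde s\,\Phi_{J^+}(1)$ of $\bH_K(G)$ is supported where $p(K)\subset[1,c'-1]$ and $|p(K)\cap U|<\beta$. By Proposition~\ref{prop:gen}(2), it is a $\Z[x,t]$-combination of elements $\Phi_I(1)$ with $I\subset[1,c'-1]$ admissible and $|I\cap U|<\beta$. This completes the induction.

(3) Here we take $G=G_h$ and $Y=\emptyset$. If $G$ is complete, then $\cB(G)=\{1\}$ and $g(h)=1$. Otherwise there is an $a$ such that $h(j)=a+\omega(h)<n$ for $j\le a$ and $h(j)=n$ for $j>a$. Put $U=[a]$. A matchable set $J$ lies in $U$ and is a clique, so $\cB(G_J)=\{1\}$. Comparing values gives $\Phi_J(1)=s_J(t_K)\prod_{k\in K}y_{a,k}$. Thus $\cH(G)$ is generated by the $x_i$, the $t_k$, and the $y_{a,k}$, which have degree $\omega(h)$. The inequality $g(h)\ge\omega(h)$ is Proposition~\ref{prop:corner} for $J=\{a\}$.
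\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

In the notation of Proposition~\ref{prop:inner}, an inner clique $[u,v]$ contributes $v-u+\rho$ to the maximum defining $\omega(h)$. If $v-u=1$, then $u$ and $v$ are cut vertices, so the clique is a block and $\rho=0$.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By Proposition~\ref{prop:upper}(3), we may assume that there is an inner clique. Write $\omega=\omega(h)$.

(1) The lower bound is trivial if $\omega=1$. Otherwise $\omega=v-u+\rho$ for an inner clique with $v-u\ge2$, and Proposition~\ref{prop:inner} gives $g(h)\ge v-u-1+\lfloor\rho/2\rfloor\ge\lfloor\omega/2\rfloor$.

For the upper bound, it suffices by Corollary~\ref{cor:block} to consider one block $B=[c,c']$. Each inner clique in $B$ lies in $[c,c+\omega]$ or in $[c'-\omega,c']$. Each edge counted by $N_B$ lies in a maximal clique of $B$ not containing $n$. If $B\ne[n]$, we may reverse the order so that $c>1$, and then all these cliques are inner. If $B=[n]$, we may reverse the order so that some inner clique lies in $[1,1+\omega]$, and then the first maximal clique lies there too. In both cases $N_B\le2\binom{\omega+1}2$, and Proposition~\ref{prop:upper}(1) applies.

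(2) Suppose that all blocks are cliques, which is the case when $\omega=1$. Then $g(h)\ge\omega$ by Proposition~\ref{prop:inner}. Proposition~\ref{prop:upper}(2) gives $g(h_B)\le\omega$ for the blocks containing neither $1$ nor $n$. The last block has $N_B=0$, and the first is treated by reversal. Hence $g(h)=\omega$ by Corollary~\ref{cor:block}.

Suppose that $\omega=2$. Then every inner clique has at most three vertices and contains an end of its block. At least one has three vertices, so $g(h)\ge2$ by Proposition~\ref{prop:inner}. The interval $[n]$ is not a block. A block containing neither $1$ nor $n$ has at most two maximal cliques. It is therefore an edge, a triangle, or two triangles with a common edge, and $g(h_B)\le2$ by Proposition~\ref{prop:upper}(2). The last block $[c,n]$ is either a clique or has $[c,c+2]$ as its only inner clique. In the latter case $h(c+1)=n$, because $c+2$ is not a cut vertex. So $N_B\le2$ for the last block, and the first is treated by reversal. Hence $g(h)=2$.

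Finally, suppose that $g(h)\le2$. By Proposition~\ref{prop:inner}, all inner cliques have $v-u\le2$. If one of them had $\rho\ge1$, then $[u-1,v+1]$ would induce the graph of $(3,4,5,5,5)$, contradicting Lemma~\ref{lem:induced} and Example~\ref{ex:stair}. Thus $\omega\le2$, and the previous cases apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Apply Propositions~\ref{prop:gen}(1) and \ref{prop:sixth} with $Y=\emptyset$, and divide by the ideal $(t_1,\dots,t_n)$. Since the $x_i$ come from $H^2(\Fl(n))$, this gives the statement on module generators and the upper bound for $g(h)$. The bound is attained in Example~\ref{ex:stair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:induced}, it suffices to show that if $g(h)>d$, then $G_h$ has a connected induced subgraph with $g>d$ whose size is bounded in terms of $d$. In the following three cases, Propositions~\ref{prop:upper}(3) and \ref{prop:inner} provide one.
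\begin{enumerate}
\item[(a)] There is no inner clique. Take $1$, $n$ and $d+1$ common vertices of the two maximal cliques.
\item[(b)] Some inner clique has $v-u>d$. Take $u-1$, $v+1$ and $d+2$ vertices of $[u,v]$, including $u$ and $v$.
\item[(c)] Some inner clique has $v-u\le d$ and $\rho\ge2d$. Take $[u-2d,v+2d]$.
\end{enumerate}

In the remaining case $\omega(h)<3d$. By Corollary~\ref{cor:block}, there is a block $B=[c,c']$ with $g(h_B)>d$. It contains an inner clique, for otherwise $G_{h_B}$ would consist of two cliques with one common vertex, giving $g(h_B)=1$. Let $a$ be the number of vertices of $G_{h_B}$ lying only in its first maximal clique, and $b$ the number lying only in its last. Every other vertex lies in an inner clique of $B$, so there are at most $6d$ of them. Thus $G_{h_B}=\Gamma(a,b)$, where $\Gamma$ is the graph of a Hessenberg function of size at most $6d+2$, and $\Gamma(a,b)$ is obtained by replacing its first and last vertices by cliques of sizes $a$ and $b$.

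There are finitely many such $\Gamma$. For each of them, the set of pairs of positive integers $(a',b')$ with $g(\Gamma(a',b'))>d$ has finitely many minimal elements in the componentwise order, by Dickson's lemma. Choose a minimal pair $(a',b')\le(a,b)$, and delete the first $a-a'$ and the last $b-b'$ vertices of $G_h$. The remaining graph is connected, and its size is bounded in terms of $d$. What is left of $B$ is a block of it, and adding all edges on either side of this block gives $\Gamma(a',b')$. By Corollary~\ref{cor:block}, the remaining graph has $g>d$. This proves the existence of $\cF_d$.

Now let $d\le2$. By Theorem~\ref{thm:width}(2), $g(h)>d$ is equivalent to $\omega(h)>d$, and this holds for each listed member of $\cF_d$. Conversely, let $\omega(h)>d$. In case (a) we obtain the graph of $(3,4,4,4)$ for $d=1$ and of $(4,5,5,5,5)$ for $d=2$. In case (b), if $u-1$ or $v+1$ has $d+1$ neighbors among the chosen vertices, then the same graph occurs as an induced subgraph. Otherwise both have at most $d$ neighbors, and the chosen vertices induce $(2,4,4,5,5)$ for $d=1$ and one of the four functions $(i,5,5,j,6,6)$ for $d=2$. If neither (a) nor (b) holds, then $d=2$ and some inner triangle has $\rho\ge1$, which gives $(3,4,5,5,5)$.
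\end{proof}

\end{document}
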